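# Failure of the Shannon–McMillan–Breiman Theorem on Trees and Free Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalized information of a finite-alphabet ergodic random field on the balls of a regular tree is studied by comparing it with probability assignments. Ye and Berger proved that this quantity converges in probability for fields invariant under the parity-preserving automorphisms of the tree, and almost sure convergence was left open. We show that almost sure convergence fails, on every regular tree of degree at least three. It also fails for a binary ergodic field on every nonabelian free group of finite rank. We then establish what remains true. For every stationary ergodic field, the normalized information converges to the entropy rate in $L_1$. Almost surely, it has the entropy rate as its limit superior and converges to it in the strong Cesàro sense. A spectral gap restores almost sure convergence. The same guarantees hold for a universal estimator of the entropy rate.

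## I. Introduction

The Shannon–McMillan–Breiman theorem states that $-(1/n)\log P(X^n)$ converges almost surely to the entropy rate of a stationary ergodic finite-alphabet process [1]. Ornstein and Weiss [2] extended it to a class of amenable groups that includes $\mathbb Z^d$. Lindenstrauss [3] extended it to all countable amenable groups, along suitable Følner sequences.

Regular trees are the simplest nonamenable index sets. Berger and Ye [4] established the existence of entropy rates for invariant fields on trees. Using the work of Pemantle [5], Ye and Berger [6], [7] proved convergence in probability for fields that are invariant and ergodic under the parity-preserving automorphisms. The almost sure statement was left open. Yang and Liu [8] and Yang and Ye [9] proved it for tree-indexed Markov chains. To our knowledge, it has remained undecided for general ergodic fields.

The same question arises for free groups, where the evidence pointed to a positive answer. Nevo and Stein [10] and Bufetov [11] proved the pointwise ergodic theorem along spheres of even radius. It fails for some integrable functions, as Tao [12] showed, but it holds for all bounded ones. Nevo and Pogorzelski [13] proved a pointwise Shannon–McMillan–Breiman theorem along sets that grow inside a random horosphere. Their theorem does not cover balls with a fixed center.

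Our approach comes from Jiao, Permuter, Zhao, Kim, and Weissman [14], who estimate directed information by substituting a universal probability assignment $Q$ for the unknown law $P$. Their analysis compares $\log Q$ with $\log P$ along the sample path, using a change of measure in one direction and universality in the other. We use that comparison to learn about $\log P$ itself. A universal assignment identifies the limit superior of the normalized information. A second assignment, built for a particular field, compresses that field below its entropy rate at infinitely many random radii. The change of measure then forces the true information down at the same radii.

The main contribution of this paper is the resulting negative answer, for both trees and free groups. We complement it with convergence theorems that need only invariance under a discrete group.

Section II introduces the notation, and Section III defines a universal estimator. Section IV states the results. Section V constructs the counterexample, and Section VI lists remaining questions. All proofs are in the Appendices.

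## II. Preliminaries

The alphabet $\mathcal X$ is finite and logarithms are to base 2. For a finite set $A$ of vertices, $X_A$ is the restriction of the field to $A$, and
$$I(A)\triangleq-\log P(X_A)$$
is its information. This is a random variable, nondecreasing in $A$.

### A. Stationary Fields on Trees

Fix $q\ge2$. Let $G$ be a free product of copies of $\mathbb Z$ and $\mathbb Z_2$ whose standard symmetric generating set $S$ has $q+1$ elements. Its Cayley graph, with edges $\{g,gs\}$, is the $(q+1)$-regular tree. The free group of rank $r\geq 2$ is such a group, with $q=2r-1$.

We write $o$ for the identity, $d$ for the distance, and $[u,v]$ for the path from $u$ to $v$. The *branches* at $v$ are the components left when $v$ is removed. The ball $B_n$ of radius $n$ about $o$ satisfies $|B_n|\sim\frac{q+1}{q-1}q^n$. The words of even length form a subgroup $G_0$, whose elements are the *even* vertices.

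**Definition 1.** A field $\mathbf X=(X_g)_{g\in G}$ is *stationary* if its law $P$ is invariant under left translation by $G_0$. It is *ergodic* if every $G_0$-invariant event has probability zero or one.

**Definition 2.** A stationary field has a *spectral gap* if $\operatorname{Var}\varphi_m\to0$ for every bounded sequence $\varphi_m$ in $L_2(P)$ such that $\|\varphi_m\circ g-\varphi_m\|_2\to0$ for all $g\in G_0$.

A spectral gap implies ergodicity. Every equivariant function of an i.i.d. field has a spectral gap [15].

The object of study is
$$J_n\triangleq I(B_n)/|B_n|.$$
The outer layer of a ball contains a fixed fraction of its vertices, so even and odd radii can have different limits. We always take $n$ even in $J_n$. The positive results hold for odd radii with the two parities exchanged.

### B. Cones and the Nonbacktracking Operator

Let $e$ be a directed edge and $\bar e$ its reversal. The *children* of $e$ are the $q$ edges other than $\bar e$ that leave its head. The *cone* $C_n(e)$ consists of the heads of $e$ and of its descendants over $n$ generations. Note that $|C_n(e)|\le2q^n$.

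An *edge function* is a measurable function $F(x,e)$ of a configuration and a directed edge such that $F(gx,ge)=F(x,e)$ for $g\in G_0$. The directed edges form $2(q+1)$ orbits under $G_0$. Hence $F$ is a random variable under the product of $P$ and the uniform distribution on a set of orbit representatives. Means and norms of edge functions refer to this space and do not depend on the representatives. We omit the argument $x$.

Let $TF(e)$ be the average of $F$ over the children of $e$. Let $\Pi F(e)$ be the mean of $F$ over the orbits whose heads have the same parity as the head of $e$. Then $T$ and $\Pi$ commute. Define
$$f_n(e)\triangleq q^{-n}I(C_n(e)),\qquad \delta_n\triangleq Tf_{n-1}-f_n. \tag{1}$$
Thus $q^n\delta_n(e)$ is the information saved by describing a cone as a whole instead of describing its $q$ subcones separately.

### C. Probability Assignments

A *probability assignment* is a sequence of pmfs $Q_n$ on $\mathcal X^{B_n}$. For every assignment and every law $P$,
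$$I(B_n)\le-\log Q_n(X_{B_n})+n\quad\text{eventually, }P\text{-a.s.} \tag{2}$$
This is Barron's inequality [16] combined with the Borel–Cantelli lemma, as in [1] and [14]; see Lemma 1.

We also use the Krichevsky–Trofimov assignment [17]. On any sequence of length $N$ over a fixed finite alphabet, its code length exceeds that of every i.i.d. law by at most $O(\log N)$.

## III. A Universal Estimator

Let $n$ and $k$ be even with $2\le k\le n-2$. The ball $B_n$ is the disjoint union of $B_{n-k-1}$ and of the cones $C_k(e)$, where $e$ runs over the outward edges with head at distance $n-k$ from $o$. These edges lie in $q+1$ orbits of $G_0$.

For each orbit, translate the patterns on its cones to one representative cone and list them in a fixed order. Give the list its Krichevsky–Trofimov probability. Let $Q_{n,k}$ be the product of these $q+1$ probabilities and the uniform pmf on $\mathcal X^{B_{n-k-1}}$.

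Let $Q_n$ be the equal-weight mixture of all the $Q_{n,k}$ and the uniform pmf on $\mathcal X^{B_n}$. The estimator is
$$\hat H_n\triangleq-\frac1{|B_n|}\log Q_n(X_{B_n}).$$
It is the tree analog of the first estimator in [14]. It does not depend on $P$, and it lies between $0$ and $\log|\mathcal X|+1$.

## IV. Convergence and Divergence

We first state what holds for every ergodic field.

**Theorem 1.** *For every stationary ergodic field there is a constant $\bar H$, the entropy rate, such that $J_n\to\bar H$ and $\hat H_n\to\bar H$ in $L_1$. Moreover, almost surely,*
$$\limsup_{n\to\infty}J_n=\limsup_{n\to\infty}\hat H_n=\bar H \tag{3}$$
*and*
$$\lim_{N\to\infty}\frac1N\sum_{m=1}^N\Big(|J_{2m}-\bar H|+|\hat H_{2m}-\bar H|\Big)=0. \tag{4}$$

The proof is in Appendix B-A. By (4), the Cesàro mean of $\hat H_n$ over the radii is a strongly consistent universal estimator of $\bar H$.

**Theorem 2.** *If the field has a spectral gap, then $J_n\to\bar H$ and $\hat H_n\to\bar H$ almost surely.*

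The proof is in Appendix B-B. Our main result is that the spectral gap cannot simply be dropped.

**Theorem 3.** *For every group $G$ as in Section II-A, there is a binary stationary ergodic field such that, almost surely,*
$$\liminf_{n\to\infty}J_n\le\limsup_{n\to\infty}J_n-\frac{q-1}{4q(q+1)}. \tag{5}$$
*There is also a binary field, invariant and ergodic under the whole of $G$, for which $J_n$ diverges almost surely.*

Invariance under all parity-preserving automorphisms does not help.

**Theorem 4.** *On every regular tree of degree $q+1\ge3$, there is a finite-alphabet field that is invariant and ergodic under the group of parity-preserving automorphisms and satisfies (5) almost surely.*

Theorems 3 and 4 are proved in Appendices B-C and B-D.

*Remark 1.* By Lemmas 4 and 5, $I(B_n)$ equals the sum of the informations of the $q+1$ cones hanging from $o$, up to $o(q^n)$. In these examples, therefore, the normalized information of at least one cone diverges almost surely. The almost sure theorem thus fails for rooted trees as well.

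Table I collects the results.

**Table I. Convergence of $J_n$ to the entropy rate**

| Field | In $L_1$ | Almost surely, in the Cesàro sense | Almost surely |
|---|---|---|---|
| Stationary ergodic | Yes | Yes | Not always |
| With spectral gap | Yes | Yes | Yes |

## V. The Counterexample

We make many bits of a ball equal to one another whenever its radius takes certain random values that depend on its center. This has to happen at every center and infinitely often, while most of the entropy survives. The entropy lost by a bit is governed by the chance that a path starting from it reaches some center at exactly such a radius. We make that chance small by making these events occur in clusters.

A continuous analog is known in parabolic potential theory, where a set can be large and still be polar for space-time Brownian motion [18].

### A. Random Radii

Fix an even integer $\ell\ge2$ and an integer $K_0\ge4$. Let $\mathcal K=\{K_0,2K_0,4K_0,\dots\}$.

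Let $Z^{(0)},Z^{(1)},\dots$ be independent binary fields. The bit $Z^{(i)}_o$ is uniform, and $Z^{(i)}$ flips across each edge independently with probability
$$\rho_i=2^{-i}/\ell.$$
Their joint law is invariant under all automorphisms. The *radii* of a vertex $v$ are the even integers
$$n_K(v)\triangleq\ell\Big(2^K+\sum_{i<K}2^iZ^{(i)}_v\Big),\qquad K\in\mathcal K. \tag{6}$$
A nonbacktracking path $v_0,v_1,\dots$ has a *hit* if some $j$ is a radius of $v_j$.

### B. Links

A *link* with *center* $v$ and *depth* $n$ joins two vertices that are at distance $n$ from $v$ in different branches. Its two ends are said to be *stopped at* $v$. A vertex $u$ *reaches* $v$ if it is not stopped at any interior vertex of $[u,v]$. Fix two distinct generators $a,b\in S$ and an order on $S$.

> **Algorithm 1 (Linking).** For $n=1,2,\dots$, and for every vertex $v$ that has $n$ as a radius:
>
> 1. List the vertices $u$ at distance $n$ from $v$ that reach $v$ and lie in the branch containing $va$. Order them lexicographically by the reduced word $v^{-1}u$.
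> 2. Make the corresponding list for the branch containing $vb$.
> 3. Link the first entries of the two lists, then the second entries, and so on, until one list is exhausted.

Stage $n$ uses only links of smaller depth, so the algorithm is well defined. It commutes with left translation by $G$. Each vertex belongs to at most one link with a given center.

By induction on $n$, the links with center $v$ and depth $n$ are determined by the radii not exceeding $n$ of the vertices within distance $n$ of $v$.

### C. The Field and a Second Assignment

Call the connected components of the graph of links *classes*. Given the fields $Z^{(i)}$, assign independent fair bits to the classes, and let $X_v$ be the bit of the class of $v$. Denote the law of $\mathbf X$ by $P^*$. It is $G$-invariant. The example in Theorem 3 is one of its ergodic components.

Let $K\in\mathcal K$ and $2^K\ell\le n<2^{K+1}\ell$. A link with center $v$ and depth $j$ is *internal* to $B_n$ if $d(o,v)+j\le n$. The internal links are determined by
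$$\mathbf Z_n\triangleq\big(Z^{(i)}_v:\ i<K,\ v\in B_n\big).$$
Define $Q'_n$ as the law of the following pattern on $B_n$: draw $\mathbf Z_n$, form the internal links, and assign independent fair bits to the components of the resulting graph. For all other $n$, let $Q'_n$ be uniform.

## VI. Concluding Remarks

On balls in trees and free groups, the Shannon–McMillan theorem holds and its almost sure form does not. The failure is one-sided, it is confined to a set of radii of density zero, and it requires the absence of a spectral gap.

We have not tried to optimize the constant in (5). We do not know whether $\hat H_n$ converges almost surely for every ergodic field without the Cesàro mean. It would also be of interest to find the counterparts of these results for hyperbolic groups.

## Appendix A. Some Key Lemmas

This appendix states the lemmas. Appendix B derives the theorems from them, and Appendix C proves all of them except the classical Lemma 2.

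**Lemma 1.** *Let $A$ and $D$ be disjoint finite sets, let $A'\subseteq D$, and let $Q$ be a pmf on $\mathcal X^A$. For $t\ge0$, each of the following fails with probability at most $2^{-t}$:*
$$I(A)\le-\log Q(X_A)+t, \tag{7}$$
$$I(A\cup D)-I(D)\le I(A\cup A')-I(A')+t. \tag{8}$$

For a sequence of such inequalities indexed by $n$, we take $t=n$. They then hold eventually almost surely.

**Lemma 2 (Rota [19]; Hopf, see [20]).** *Let $T$ be a positive linear operator on a probability space with $T1=T^*1=1$.*

*(a) If $F$ is bounded, then $T^{*n}T^nF$ converges almost surely.*

*(b) If $F\in L_1$, then $N^{-1}\sum_{m<N}T^mF$ converges almost surely to a function with the same mean as $F$.*

Lemmas 3–5 concern a stationary ergodic field. The first part of Lemma 3 is Bufetov's ergodic theorem [11]. We include his argument because we need it for all the groups of Section II-A.

**Lemma 3.** *For every bounded edge function $F$, we have $T^n(F-\Pi F)\to0$ almost surely. Under a spectral gap, there are $C$ and $\lambda<1$ such that $\|T^n(F-\Pi F)\|_2\le C\lambda^n\|F\|_2$ for all $F\in L_2$.*

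**Lemma 4.** *$\sum_n\mathbb E|\delta_n|<\infty$ and $\sum_n\mathbb E\delta_n^2<\infty$. In particular, $\delta_n(e)\to0$ almost surely for every $e$.*

**Lemma 5.** *Let $e$ have head $o$. Then, almost surely,*
$$I(B_n)=I(C_n(e))+I(C_{n-1}(\bar e))+o(q^n).$$

The last two lemmas concern the construction in Section V.

**Lemma 6.** *A fixed nonbacktracking path has a hit with probability at most $C/K_0$, where $C$ is an absolute constant.*

**Lemma 7.** *If $u$ is not stopped at any vertex of $[u,o]$, then every other vertex in the class of $u$ is strictly farther from $o$ than $u$ is.*

## Appendix B. Proofs of Theorems

### A. Proof of Theorem 1

*1) Cones.* This step follows the pattern of subadditive ergodic theory for Markov operators [21].

Call $e$ *$n$-even* if the last layer of $C_n(e)$ consists of even vertices. The children of an $n$-even edge are $(n-1)$-even. Let $\mu_n$ be the value of $\Pi f_n$ on $n$-even edges. By (1), $|\mu_n-\mu_{n-1}|\le2\mathbb E|\delta_n|$, so Lemma 4 shows that $\mu_n$ has a limit $\mu$. Set
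$$\bar H\triangleq\mu(q-1)/q.$$

Let $\Delta_n=|f_n-\mu|$ on $n$-even edges and $\Delta_n=0$ on the others. Iterating (1) gives, for $k<n$,
$$f_n=T^{n-k}f_k-\sum_{j=k+1}^nT^{n-j}\delta_j. \tag{9}$$
Hence
$$\Delta_n\le\big|T^{n-k}(f_k-\Pi f_k)\big|+|\mu_k-\mu|+\sum_{j=k+1}^nT^{n-j}|\delta_j|. \tag{10}$$

The function $f_k$ takes finitely many values almost surely. By Lemma 3, the first term in (10) tends to zero almost surely and in $L_1$.

Put $D_k=\sum_{j>k}|\delta_j|$. The last term in (10) has mean at most $\mathbb ED_k$. Its sum over $k<n\le N$ is at most $\sum_{m<N}T^mD_k$. By Lemma 2(b), both
$$\limsup_n\mathbb E\Delta_n\qquad\text{and}\qquad\mathbb E\limsup_N\frac1N\sum_{n\le N}\Delta_n$$
are at most $|\mu_k-\mu|+\mathbb ED_k$. This bound tends to zero as $k\to\infty$, so both quantities vanish.

*2) Balls.* Let $e$ have head $o$ and let $n$ be even. Then $e$ is $n$-even and $\bar e$ is $(n-1)$-even. Since $(q^n+q^{n-1})/|B_n|\to(q-1)/q$, Lemma 5 gives
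$$|J_n-\bar H|\le\Delta_n(e)+\Delta_{n-1}(\bar e)+o(1)\quad\text{a.s.} \tag{11}$$
This proves the part of (4) that concerns $J_n$, and it proves convergence in probability. By (7) with $Q$ uniform, $J_n$ is uniformly integrable. So $J_n\to\bar H$ in $L_1$.

*3) The estimator.* Fix an even $k\ge2$. On each orbit, compare the Krichevsky–Trofimov assignment with the i.i.d. law given by the true distribution of one cone. This yields
$$-\log Q_n(X_{B_n})\le q^{n-1}\sum_{e}T^{n-k-1}f_k(e)+|B_{n-k-1}|\log|\mathcal X|+O_k(n),$$
where the sum is over the $q+1$ edges leaving $o$. By Lemma 3, each summand tends to $\mu_k$ almost surely along even $n$. Therefore
$$\limsup_n\hat H_n\le\mu_k\frac{q-1}{q}+q^{-k-1}\log|\mathcal X|.$$
Letting $k\to\infty$ gives $\limsup_n\hat H_n\le\bar H$. Together with (2), we obtain
$$J_n-o(1)\le\hat H_n\le\bar H+o(1)\quad\text{a.s.} \tag{12}$$

A subsequence of $J_n$ converges almost surely to $\bar H$, so (12) proves (3). It also gives $|\hat H_n-\bar H|\le|J_n-\bar H|+o(1)$. The remaining claims follow, since $\hat H_n$ is bounded. ∎

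### B. Proof of Theorem 2

Apply (9) with $k=0$ and use Lemma 3:
$$\|f_n-\Pi f_n\|_2\le C\lambda^n\|f_0\|_2+C\sum_{j=1}^n\lambda^{n-j}\|\delta_j\|_2 .$$
The sequence $\|\delta_j\|_2$ is square summable by Lemma 4. So is its convolution with a geometric sequence. Thus $\sum_n\|f_n-\Pi f_n\|_2^2<\infty$, and $f_n-\Pi f_n\to0$ almost surely. Hence $\Delta_n\to0$ almost surely, and (11) and (12) finish the proof. ∎

### C. Proof of Theorem 3

Let $H_b$ be the binary entropy function, and put
$$\kappa=\frac{q-1}{2q(q+1)},\qquad\eta=\sum_{i\ge0}H_b(2^{-i}/\ell).$$
By dominated convergence, $\eta\to0$ as $\ell\to\infty$. Choose $\ell$ so that $\eta\le\kappa/4$. Choose $K_0$ so that the bound in Lemma 6 is at most $\kappa/12$.

*1) Most of the entropy survives.* If $u$ is stopped at a vertex of $[u,o]$, then the path from $u$ to $o$ has a hit. By Lemma 7, the vertices $u$ whose paths have no hit lie in distinct classes. So the expected number of classes that meet $B_n$ is at least $(1-\kappa/12)|B_n|$. Conditioning on the fields $Z^{(i)}$ gives
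$$H(X_{B_n})\ge(1-\kappa/12)|B_n|\quad\text{under }P^*. \tag{13}$$

*2) The second assignment does better infinitely often.* Let $K\in\mathcal K$ and $n=n_K(o)$. At center $o$ and depth $n$, Algorithm 1 exhausts one of its two lists.

Consider the $q^{n-1}$ vertices $u$ at distance $n$ in the corresponding branch. Each one either fails to reach $o$ or is stopped at $o$. In both cases it is stopped at some $v\in[u,o]$, by a link of depth $n-d(o,v)$, and that link is internal.

The graph of internal links on $B_n$ thus has at least $q^{n-1}$ nonisolated vertices. It has at most $|B_n|-q^{n-1}/2$ components, and $\mathbf X$ is constant on each of them. Keeping only the actual value of $\mathbf Z_n$ in the mixture that defines $Q'_n$, we get
$$-\log Q'_n(X_{B_n})\le-\log\Pr(\mathbf Z_n)+|B_n|-q^{n-1}/2 .$$

For an undirected edge $e$, let $W_e$ be the information in the flip indicators of all the $Z^{(i)}$ across $e$. The $W_e$ are i.i.d. with mean $\eta$, and
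$$-\log\Pr(\mathbf Z_n)\le K+\sum_{e\subset B_n}W_e .$$
Now apply the strong law of large numbers, and note that $q^{n-1}/(2|B_n|)\to\kappa$. Since $n_K(o)$ is even for every $K$,
$$\liminf_{n\text{ even}}\ -\frac1{|B_n|}\log Q'_n(X_{B_n})\le1-\kappa+\eta\le1-\frac{3\kappa}4\quad P^*\text{-a.s.} \tag{14}$$

*3) Choice of an ergodic component.* Let $P^*=\int P_\omega\,d\nu(\omega)$ be the ergodic decomposition under $G_0$. The event in (14) is defined by $\mathbf X$ and the fixed assignment $Q'$. So it has $P_\omega$-probability one for $\nu$-almost every $\omega$.

By (13) and the nonnegativity of relative entropy, $\mathbb E_{P^*}\hat H_n\ge1-\kappa/12$. The assignment $Q$ is the same for all components. Theorem 1 and bounded convergence therefore give
$$\int\bar H(P_\omega)\,d\nu(\omega)\ge1-\kappa/12 .$$
Since $\bar H(P_\omega)\le1$, Markov's inequality shows that $\bar H(P_\omega)\ge1-\kappa/4$ on a set of measure at least $2/3$.

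Call a component *good* if it has both properties. Let $P$ be good, and compute $J_n$ with respect to $P$. By (3), $\limsup J_n\ge1-\kappa/4$ almost surely. By (14) and (2) applied to $Q'$, $\liminf J_n\le1-3\kappa/4$ almost surely. The difference is at least $\kappa/2$, which is (5).

*4) Invariance under $G$.* Fix $s\in S$. The law $P^*$ is $G$-invariant and $G_0$ is normal, so translation by $s$ preserves the distribution of the ergodic components. Since $2/3>1/2$, we can choose $P$ so that both $P$ and its translate $sP$ are good.

Their equal-weight mixture is invariant and ergodic under $G$. Under either component, the information of $B_n$ for the mixture exceeds that for the component by at most one. By (2), it is eventually smaller by at most $n$. So the normalized information for the mixture diverges almost surely. ∎

### D. Proof of Theorem 4

The idea is to relabel the tree at random and to make the labels part of the field.

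Take $G=\mathbb Z_2*\dots*\mathbb Z_2$, with $q+1$ factors, so that every undirected edge has a label in $S$. Let $P$ satisfy (5). Let $\phi:G\to\mathbb Z_2^{q+1}$ be the abelianization. Put $c_g=c_o+\phi(g)$, with $c_o$ uniform and independent of $\mathbf X$.

The field $X'_g=(X_g,c_g)$ is stationary. Since $P$ is ergodic, its law has an ergodic component $P'$ whose first marginal is $P$ and under which $c_g=c_o+\phi(g)$ still holds. From now on $\mathbf X'$ has law $P'$, with information $I'$. By monotonicity and (2),
$$I(B_n)\le I'(B_n)\le I(B_n)+q+1+n\quad\text{eventually, a.s.}$$
So $\mathbf X'$ also satisfies (5).

Let $\chi$ be a uniformly random proper coloring of the edges by $S$, independent of $\mathbf X'$. Its restriction to every finite subtree is uniform over the proper colorings, so its law is invariant under all automorphisms. There is exactly one automorphism $\gamma$ that fixes $o$ and maps each edge of color $s$ to an edge of label $s$. Define
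$$Y_v=X'_{\gamma(v)}.$$

Let $\alpha$ be a parity-preserving automorphism. Then $\gamma\alpha=g\gamma'$, where $g=\gamma\alpha(o)\in G_0$ and $\gamma'$ is the automorphism associated with $\chi\circ\alpha$. Given $\chi$, the field $\mathbf X'\circ g$ has law $P'$, and $\gamma'$ has the same law as $\gamma$. Hence $\mathbf Y\circ\alpha$ has the same law as $\mathbf Y$.

If an event is invariant under all such $\alpha$, then $\mathbf Y$ belongs to it exactly when $\mathbf X'$ does. The event is also $G_0$-invariant, so it has probability zero or one. Thus $\mathbf Y$ is ergodic.

The second coordinates of $Y$ at the two ends of an edge determine its color. So $Y_{B_n}$ is in one-to-one correspondence with the independent pair consisting of $\chi$ on $B_n$ and $X'_{B_n}$. Its information is therefore
$$\log\Big((q+1)!\,(q!)^{|B_{n-1}|-1}\Big)+I'(B_n).$$
After division by $|B_n|$, the first term converges to $(\log q!)/q$. Hence $\mathbf Y$ satisfies (5). ∎

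## Appendix C. Proofs of Technical Lemmas

### A. Proof of Lemma 1

The ratios $Q(X_A)/P(X_A)$ and $P(X_A|X_{A'})/P(X_A|X_D)$ have mean at most one. Apply Markov's inequality to each. ∎

### B. Proof of Lemma 3

Let $RF(e)=F(\bar e)$. Let $VF(e)$ be the average of $F$ over the $q$ other edges with the same head as $e$.

The edges entering one even vertex and one odd vertex form a set of orbit representatives. It follows that $V$ is a self-adjoint Markov operator, and the same is true of $R$. Moreover,
$$T=VR,\qquad R^2=\mathrm{Id},\qquad V^2=\frac{q-1}{q}V+\frac1q\,\mathrm{Id}.$$
Expanding the middle factor $V^2$ in $T^{*n}T^n=(RV)^n(VR)^n$ gives
$$T^{*n}T^n=\frac{q-1}{q}RT^{2n-1}+\frac1qT^{*(n-1)}T^{n-1}.$$
By Lemma 2(a), $T^{2n-1}F$ converges almost surely for bounded $F$. Applying this to $TF$ shows that $T^{2n}F$ converges as well. Its limit $F_\infty$ satisfies $T^2F_\infty=F_\infty$.

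Now suppose that $F_m$ are unit vectors with $\|T^2F_m\|_2\to1$. The spectrum of $V$ consists of $1$ and $-1/q$, and $q\ge2$. Since $\|VRF_m\|_2\to1$, we get $VRF_m-RF_m\to0$. Then $T^2F_m-VF_m\to0$, and in the same way $VF_m-F_m\to0$.

Thus $F_m(e)-F_m(e')\to0$ in $L_2(P)$ whenever $e$ and $e'$ share a head or share a tail. Any two edges whose heads have the same parity are connected by finitely many such steps. So
$$F_m(e)-F_m(e')\to0\quad\text{for all such }e,e', \tag{15}$$
and in particular for $e'=ge$ with $g\in G_0$.

If $F_\infty\neq0$, apply (15) to the constant sequence $F_\infty/\|F_\infty\|_2$. We find that $F_\infty(e)$ is $G_0$-invariant and depends on $e$ only through the parity of its head. By ergodicity, $F_\infty=\Pi F_\infty=\Pi F$. This proves the first claim for even $n$. For odd $n$, apply it to $TF$.

Under a spectral gap, (15) implies $F_m-\Pi F_m\to0$. Hence $T^2$ has norm less than one on the kernel of $\Pi$, which gives the second claim. ∎

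### C. Proof of Lemma 4

Apply (7) to $C_n(e)$, with $Q$ the product of the true laws of the $q$ subcones and the uniform pmf at the head of $e$. Integrating over $t$ gives
$$\mathbb E\delta_n^-\le(\log|\mathcal X|+2)\,q^{-n}.$$
Also, $\sum_{n\le N}\mathbb E\delta_n=\mathbb Ef_0-\mathbb Ef_N\le\log|\mathcal X|$. Since $|\delta_n|=\delta_n+2\delta_n^-$, the first series converges.

By (7) with $Q$ uniform, $0\le f_n\le2\log|\mathcal X|+r_n$ for some $r_n\ge0$ with $\|r_n\|_2=O(q^{-n})$. Hence $|\delta_n|\le2\log|\mathcal X|+r_n+Tr_{n-1}$, and $\|\delta_n\|_2$ is bounded. By the Cauchy–Schwarz inequality,
$$\mathbb E\delta_n^2\le2\log|\mathcal X|\;\mathbb E|\delta_n|+O(q^{-n}).$$
So the second series converges too. ∎

### D. Proof of Lemma 5

The ball is the disjoint union of $A=C_n(e)$ and $C=C_{n-1}(\bar e)$. The upper bound follows from (7), with $Q$ the product of the laws of $X_A$ and $X_C$.

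For the lower bound, fix $j\ge1$ and an edge $e_j$ of which $e$ is a descendant in generation $j$. The cone $C_{n+j}(e_j)$ consists of $q^j$ cones of depth $n$, one of which is $A$, and of $O_j(1)$ further vertices. Put
$$D=C_{n+j}(e_j)\setminus A,\qquad A'=C\cap D.$$
The following estimates hold almost surely as $n\to\infty$.

- By (9) and Lemma 4, $I(A\cup D)$ equals the sum of the informations of the $q^j$ cones, up to $o(q^n)$. The difference involves only finitely many terms $\delta_m$ with $n<m\le n+j$, at fixed edges.
- By (7), $I(D)$ is at most the corresponding sum with $A$ omitted, plus $o(q^n)$.
- A vertex of $C$ lies in $D$ unless its path from $o$ crosses $\bar e_j$. So $|C\setminus A'|\le2q^{n-j-1}$, and (7) gives
$$I(A')\ge I(C)-2q^{n-j-1}\log|\mathcal X|-o(q^n).$$

The first two estimates give $I(A\cup D)-I(D)\ge I(A)-o(q^n)$. Combining this with (8) and the third estimate,
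$$I(B_n)\ge I(A\cup A')\ge I(A)+I(C)-2q^{n-j-1}\log|\mathcal X|-o(q^n).$$
Since $j$ is arbitrary, the lemma follows. ∎

### E. Proof of Lemma 6

Fix $K\in\mathcal K$. Along the path, the first $K$ digits $Z^{(0)},\dots,Z^{(K-1)}$ form a stationary Markov chain with independent coordinates and uniform marginal.

For $z\in\{0,1\}^K$, put $t(z)=\ell(2^K+\sum_{i<K}2^iz_i)$. Let $\mathcal A_z$ be the event that the chain is at $z$ at time $t(z)$. Each $\mathcal A_z$ has probability $2^{-K}$, so the expected number of these events that occur is exactly one.

Let $\mathcal F_z$ be the event that $\mathcal A_z$ is the earliest one to occur. By the Markov property,
$$1\ge\sum_z\Pr(\mathcal F_z)\,g(z),\qquad g(z)\triangleq\sum_{z':\,t(z')>t(z)}\Pr(\mathcal A_{z'}\mid\mathcal A_z). \tag{16}$$

We bound $g(z)$ from below. Suppose that $z_i=0$ for some $1\le i<K$. Consider the $2^{i-1}$ strings $z'$ with $z'_i=z'_{i-1}=1$ and $z'_j=z_j$ for all $j>i$. For each of them, $t=t(z')-t(z)$ satisfies
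$$2^{i-1}\ell<t<2^{i+1}\ell .$$
Over $t$ steps, digit $j$ ends at the opposite value with probability $\frac12\big(1-(1-2\rho_j)^t\big)$. Consequently:

- For $j\le i$, it ends at either prescribed value with probability at least $\frac12(1-e^{-2^{i-j}})$.
- For $j>i$, it ends at its starting value with probability at least $\max\{\frac12,\,1-2^{i+1-j}\}$.

Multiplying over $j$,
$$\Pr(\mathcal A_{z'}\mid\mathcal A_z)\ge2^{-(i+2)}\prod_{m\ge0}\big(1-e^{-2^m}\big)\prod_{m\ge1}\big(1-2^{-m}\big).$$
Both infinite products are positive. The $2^{i-1}$ strings therefore contribute at least an absolute constant $c>0$ to $g(z)$. Different indices $i$ give disjoint sets of strings. Hence $g(z)$ is at least $c$ times the number of zeros among $z_1,\dots,z_{K-1}$.

By (16), the strings with at least $K/4$ such zeros have total probability $\sum\Pr(\mathcal F_z)\le4/(cK)$. By Chebyshev's inequality, the remaining strings form a fraction $O(1/K)$ of all strings, and each has $\Pr(\mathcal F_z)\le2^{-K}$.

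So the probability that some $\mathcal A_z$ occurs is $O(1/K)$, uniformly in $\ell$. Summing over $K\in\mathcal K$ proves the lemma. ∎

### F. Proof of Lemma 7

Let $u_0,u_1,\dots,u_m$ be distinct vertices, with $u_{i-1}$ and $u_i$ joined by a link with center $v_i$. We claim that
$$u_m\text{ and }u_1\text{ lie in the same branch at }v_1,\quad\text{and}\quad d(v_1,u_m)\ge d(v_1,u_0). \tag{17}$$
This is clear for $m=1$.

Let $m\ge2$, and assume the claim for $u_1,\dots,u_m$. The centers $v_1$ and $v_2$ are distinct, because $u_1$ belongs to at most one link with a given center. The vertex $u_1$ reaches both centers and is stopped at both. So neither center lies on the path from $u_1$ to the other. The paths $[u_1,v_1]$ and $[u_1,v_2]$ therefore separate at a vertex $w\notin\{v_1,v_2\}$.

By the induction hypothesis, $[u_1,u_m]$ passes through $v_2$. Hence the path from $v_1$ to $u_m$ passes through $w$ and then $v_2$. This gives the first part of (17), and also
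$$d(v_1,u_m)\ge d(v_1,w)+d(v_2,u_m)\ge d(v_1,w)+d(v_2,u_1)\ge d(v_1,u_1)=d(v_1,u_0).$$

Now let $u_0=u$, and let $u_m$ be any other vertex of its class. By hypothesis, $v_1\notin[u,o]$. So $[u,v_1]$ leaves $[u,o]$ at a vertex $w\ne v_1$. By (17), $[u,u_m]$ passes through $v_1$. Therefore
$$d(o,u_m)=d(o,w)+d(w,v_1)+d(v_1,u_m)>d(o,w)+d(v_1,u)\ge d(o,u).\qquad∎$$
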